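\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,a4wide}
\usepackage{hyperref}

\newcommand{\E}{\operatorname{\mathbb{E}}}
\renewcommand{\P}{\operatorname{\mathbb{P}}}
\newcommand{\argmax}{\mathop{\mathrm{argmax}}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\done}{\hfill$\square$\medskip}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}
\title{A short proof of the partial recovery bounds\\ for the relaxed $K$-means}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Giraud and Verzelen have shown that the misclassification error of the relaxed $K$-means is exponentially small in a signal-to-noise ratio, both for sub-Gaussian Mixture Models (sGMM) and for general Stochastic Block Models (SBM). We prove these two theorems in full by one short argument. An algebraic identity reduces the analysis of the semidefinite program to a spectral estimate and to a maximum over the labelings of the data. For a fixed labeling, the noise is the sum of a forward and a backward martingale, and one exponential moment controls the maximum. In the SBM, the argument also removes the requirement that the connection probabilities be at most $1/\log(n)$.
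\end{abstract}

\section{Introduction}

When the groups hidden in a data set overlap, no procedure can classify every point correctly. One then asks for a partial recovery bound, that is, a bound on the fraction of the points which end up in the wrong group.

\subsection{The relaxed $K$-means in sGMM and SBM}

Peng and Wei \cite{PW07} introduced a semidefinite program (SDP) which relaxes the minimization of the $K$-means criterion. Giraud and Verzelen \cite{GV18} analyzed it on $n$ points drawn from a sGMM, and on the $n$ rows of the adjacency matrix of a SBM. The distance between its output $\widehat G$ and the true partition $G$ is measured by
\[
err(\widehat G,G)=\min_{\pi}\frac1{2n}\sum_{k=1}^K\big|G_k\bigtriangleup\widehat G_{\pi(k)}\big|,
\]
where $\pi$ runs over the permutations of the $K$ labels. The two main theorems of \cite{GV18} have the same form. Let $m$ be the size of the smallest group and $s^2$ the signal-to-noise ratio of the model. If $s^2\geq c''n/m$, then $err(\widehat G,G)\leq e^{-c's^2}$ with probability at least $1-c/n^2$.

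\subsection{Our contribution}

We give a common proof of these two theorems. Their difficulty lies in the scalar products between the noise of one point and the average noise of a group. These products are dependent, and they must be controlled jointly over the points in order to reach the probability $1-c/n^2$.

In \cite{GV18}, sums of their order statistics are bounded at every scale, and for the sGMM the resulting inequality is used twice in a bootstrap. For the SBM, the symmetry of the adjacency matrix leads in addition to a dyadic peeling, to comparisons with sampling without replacement, and to a long case analysis (Sections 7.3 and 7.4 of the arXiv version).

All these steps are replaced here by two observations. First, if each group average is split into the indices $b<a$ and $b>a$, where $a$ is the point under consideration, then the sums to be controlled are martingales. This remains true for a symmetric adjacency matrix, when the edges $\{a,i\}$ are revealed in the order of $a+i$. Second, the Laplace transforms of these martingales can be summed in closed form over all the labelings. No distinction is needed between partial and exact recovery, or between sparse and dense graphs.

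Apart from textbook facts, we rely on two results: the Hanson--Wright inequality \cite{RV13} for the sGMM, and the spectral bound for a trimmed random graph \cite{LLV17} for the SBM. Both serve only to bound operator norms. The proof in \cite{GV18} also takes the first, and a version of the second, as inputs.

\subsection{Connection to the literature}

The work closest to our deterministic step (Lemma~\ref{lem:basic}) is that of J.~Chen and Yang \cite{CY26}. They construct a dual certificate whose duality gap is a sum, over the points, of the worst violation of a classification margin. Our variables $Z^\pm$ have this form, although we reach them without any certificate. Their partial recovery theorem has the sharp constant in the exponent, which we do not obtain. On the other hand, it is asymptotic, it concerns isotropic Gaussian mixtures with comparable distances between the means, and it bounds the expected error, so that the margins can be studied one at a time. A bound in expectation only gives a failure probability $e^{-cs^2}$, which is far above $n^{-2}$ when $s^2\ll\log(n)$.

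Earlier, Fei and Chen \cite{FC18} compared an SDP for groups of equal sizes with an integer program over labelings in which the means are known, and Li et al.\ \cite{LLLSW20} gave a margin condition for exact recovery. X.~Chen and Yang \cite{CY21} extended the sGMM bound to Hilbert spaces in the equal trace case. We know of no proof of the SBM theorem other than the original one.

Several ingredients below are borrowed. The trace bound in Lemma~\ref{lem:formulas} is a variant of a nuclear norm bound of \cite{BGRV16}, and Lemma~\ref{lem:gram} with $S=I$ appears in \cite{Roy17}. The rounding and trimming arguments (Lemmas~\ref{lem:round} and~\ref{lem:trim}) are shortened versions of those in \cite{FC17,GV18}, and trimming goes back at least to \cite{FO05}. Exponential supermartingales \cite{Fre75}, the martingale structure of quadratic forms \cite{HR03}, and sums of Chernoff bounds over labelings \cite{ZZ16} are classical. What we believe to be new is their use for this SDP, in Lemmas~\ref{lem:Z} and~\ref{lem:edges}.

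\subsection{Organization and notation}

Section~\ref{sec:sdp} describes the procedure, and Sections~\ref{sec:gmm} and~\ref{sec:sbm} state the two theorems. After an outline in Section~\ref{sec:outline}, they are proved in Sections~\ref{sec:proof1} and~\ref{sec:proof2}.
\smallskip

\noindent{\bf Notation.} The true partition $G=(G_1,\ldots,G_K)$ of $[n]=\{1,\ldots,n\}$ has $K\geq2$ groups. We write $k(a)$ for the label of $a$, $m_k=|G_k|$ and $m=\min_km_k$, so that $2\leq K\leq n/m$. For a matrix $A$, the norms $|A|_1$ and $|A|_\infty$ are entrywise, $|A|_{op}$ and $|A|_F$ are the operator and Frobenius norms, $A_{a:}$ is the $a$-th row, and $\langle A,A'\rangle=\sum_{a,b}A_{ab}A'_{ab}$. We write $A\succeq0$ when $A$ is symmetric positive semidefinite, and $|A|_V=\max_aA_{aa}-\min_aA_{aa}$ when $A$ is diagonal. The Euclidean norm is $\|\cdot\|$. The letter $C$ denotes a numerical constant, which may change from line to line and never depends on $c''$.

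\section{Relaxed $K$-means}\label{sec:sdp}

The data are the rows $X_1,\ldots,X_n$ of a matrix $\X\in\R^{n\times p}$. The relaxed $K$-means maximizes $\langle\X\X^T,B\rangle$ over
\[
\cC=\big\{B\in\R^{n\times n}:\ B\succeq0,\ \ \tr(B)=K,\ \ B\1=\1,\ \ B_{ab}\geq0\ \text{for all }a,b\big\}.
\]
The true partition is encoded by $B^*\in\cC$, with entries $B^*_{ab}=\1_{k(a)=k(b)}/m_{k(a)}$. This matrix is an orthogonal projection.

A solution $\widehat B$ is turned into a partition by a $7$-approximate $K$-medoids. This means that we choose a partition $\widehat G$ into $K$ groups and $K$ rows $r_1,\ldots,r_K$ of $\widehat B$, such that the cost
\begin{equation}\label{eq:medoid}
\sum_{k=1}^K\sum_{a\in\widehat G_k}|\widehat B_{a:}-r_k|_1
\end{equation}
is at most $7$ times its minimum over all such choices. This can be done in polynomial time \cite{CGTS02}. We call any such $\widehat G$ a \emph{rounding} of $\widehat B$.

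\section{Sub-Gaussian mixtures}\label{sec:gmm}

\subsection{Model}

We observe $X_a=\mu_{k(a)}+E_a$ for $a\in[n]$, where $\mu_1,\ldots,\mu_K\in\R^p$ are deterministic.
\smallskip

\noindent{\bf Assumption A1.} We have $E_a=\Sigma_{k(a)}^{1/2}\eps_a$, where $\Sigma_k\succeq0$ and the variables $\eps_{ai}$ are independent and centered, have variance one, and fulfill $\E[e^{x\eps_{ai}}]\leq e^{L^2x^2/2}$ for all $x\in\R$.
\smallskip

In particular, $L\geq1$. We set $\Delta_{jk}=\|\mu_j-\mu_k\|$, $\Delta=\min_{j\neq k}\Delta_{jk}$, and
\begin{equation}\label{eq:snr}
\sigma^2=L^2\max_k|\Sigma_k|_{op},\qquad\nu^2=L^2\max_k|\Sigma_k|_F,\qquad s^2=\frac{\Delta^2}{\sigma^2}\wedge\frac{m\Delta^4}{\nu^4}.
\end{equation}

\subsection{Partial recovery bound}

Let $\Gamma$ be diagonal with $\Gamma_{aa}=\tr(\Sigma_{k(a)})$. Given a diagonal correction $\widehat\Gamma$, consider
\begin{equation}\label{eq:sdp1}
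\widehat B\in\argmax_{B\in\cC}\ \langle\X\X^T-\widehat\Gamma,B\rangle.
\end{equation}

\begin{thm}[Theorem 1 of \cite{GV18}]\label{thm1}
There are numerical constants $c,c',c''>0$ with the following property. Suppose that A1 holds and that $s^2\geq c''n/m$. Then, with probability at least $1-c/n^2$, for every diagonal $\widehat\Gamma$ such that
\begin{equation}\label{eq:Gamma}
\Delta^2\geq64\,|\Gamma-\widehat\Gamma|_V/m,
\end{equation}
every rounding $\widehat G$ of a solution of \eqref{eq:sdp1} fulfills $err(\widehat G,G)\leq e^{-c's^2}$.
\end{thm}

The matrix $\widehat\Gamma$ may thus depend on the data. When the traces are equal, $\widehat\Gamma=0$ is always allowed.

\section{Stochastic Block Models}\label{sec:sbm}

\subsection{Model}

Now $\X$ is the adjacency matrix of an undirected graph on $[n]$ without loops. The entries $(\X_{ab})_{a<b}$ are independent Bernoulli variables with means $P_{k(a)k(b)}$, where $P\in[0,1]^{K\times K}$ is symmetric.
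\smallskip

\noindent{\bf Assumption A1'.} The entries of $P$ are at most $L$.
\smallskip

Let $\mu_k=(P_{k\,k(b)})_{b\in[n]}\in\R^n$. We set
\[
\Delta_{jk}^2=\|\mu_j-\mu_k\|^2=\sum_{l=1}^Km_l(P_{jl}-P_{kl})^2,\qquad\Delta=\min_{j\neq k}\Delta_{jk},\qquad s^2=\frac{\Delta^2}{L}.
\]

\subsection{Partial recovery bound}

In this model, the program has an additional constraint on the size of the entries:
\begin{equation}\label{eq:sdp2}
\widehat B\in\argmax_{B\in\cC,\ |B|_\infty\leq\alpha}\ \langle\X\X^T,B\rangle.
\end{equation}

\begin{thm}[Theorem 2 of \cite{GV18}]\label{thm2}
There are numerical constants $c,c',c''>0$ with the following property. Suppose that A1' holds and that $s^2\geq c''n/m$. Then, with probability at least $1-c/n^2$, for every $\alpha$ such that
\begin{equation}\label{eq:alpha}
\frac1m\leq\alpha\leq\frac{K^3}{n}e^{4nL},
\end{equation}
every rounding $\widehat G$ of a solution of \eqref{eq:sdp2} fulfills $err(\widehat G,G)\leq e^{-c's^2}$.
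\end{thm}

The statement in \cite{GV18} also assumes $1/m\leq L\leq1/\log(n)$. The lower bound follows from the other hypotheses, see \eqref{eq:range}, and we do not use the upper bound.

\section{Outline of the proofs}\label{sec:outline}

For $B\in\cC$, let $\delta$ be the sum of the entries of $B$ which link two different groups. The rounding error is controlled by $\delta$, so the goal is to show that $\delta$ is exponentially small at $B=\widehat B$.
\smallskip

\noindent{\bf Deterministic step.} Comparing the criterion at $\widehat B$ and at $B^*$ gives, up to a minor term in the SBM,
\[
\frac{\Delta^2}{4}\,\delta\leq\langle V,N\rangle+Z^-+Z^+.
\]
Here $V$ is the Gram matrix of the noise, up to its diagonal, and $N\succeq0$ has trace at most $2\delta/m$. The variables $Z^-$ and $Z^+$ do not depend on $\widehat B$.
\smallskip

\noindent{\bf Spectral term.} When $s^2\geq c''n/m$, an operator norm bound absorbs $\langle V,N\rangle$ in the left-hand side. In the SBM, the nodes of high degree leave an exponentially small remainder.
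\smallskip

\noindent{\bf Martingale terms.} Each of $Z^-$ and $Z^+$ is a maximum, over the labelings of the points, of a martingale minus a drift. Each wrong label costs a factor $e^{-t}$ in the Laplace transform, with $t$ of order $s^2$. The sum over the labelings is then at most $(1+Ke^{-t})^n$, and Markov's inequality gives both the rate and the probability.

\section{Proof of Theorem~\ref{thm1}}\label{sec:proof1}

Let $M$ and $E$ be the matrices with rows $\mu_{k(a)}$ and $E_a$. Lemmas~\ref{lem:formulas}, \ref{lem:basic}, \ref{lem:Z} and~\ref{lem:round} do not use Assumption A1, and they will serve again for the SBM.

\subsection{Some formulas on the set $\cC$}

To $B\in\cC$, we associate
\[
\beta_{aj}=\sum_{b\in G_j}B_{ab},\qquad\delta=\sum_{a}\sum_{j\neq k(a)}\beta_{aj},\qquad D=B-B^*,\qquad N=B+B^*-BB^*-B^*B.
\]
For each $a$, the vector $(\beta_{aj})_{j\in[K]}$ is a probability vector.

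\begin{lem}\label{lem:formulas}
For any $B\in\cC$,
\[
D=N+DB^*+B^*D,\qquad N\succeq0,\qquad\tr(N)\leq\frac{2\delta}{m},\qquad|D|_1\leq\frac{4n}{m}\,\delta.
\]
\end{lem}

\noindent{\bf Proof of Lemma~\ref{lem:formulas}.} The identity follows from $(B^*)^2=B^*$. As $B$ is symmetric and stochastic, $I-B\succeq0$, and therefore
\[
N=(I-B^*)B(I-B^*)+B^*(I-B)B^*\succeq0.
\]
We have $(BB^*)_{ab}=\beta_{aj}/m_j$ for $b\in G_j$, and $K=\sum_a1/m_{k(a)}$. Hence
\[
\tr(N)=2\sum_a\frac{1-\beta_{a\,k(a)}}{m_{k(a)}}\leq\frac{2\delta}m,\qquad|B^*D|_1=|DB^*|_1=\sum_{a,j}\big|\beta_{aj}-\1_{j=k(a)}\big|=2\delta.
\]
Finally, $|N_{ab}|\leq(N_{aa}+N_{bb})/2$ gives $|N|_1\leq n\tr(N)$, so $|D|_1\leq2n\delta/m+4\delta\leq4n\delta/m$.\done

\subsection{Bounding $\delta$}

Let $v_j=\1_{G_j}/m_j\in\R^n$. We denote by $u^-_{aj}$ the vector obtained from $v_j-v_{k(a)}$ by keeping the coordinates $b<a$ and setting the others to zero. The vector $u^+_{aj}$ keeps instead the coordinates $b>a$. Thus
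\begin{equation}\label{eq:u}
|u^\pm_{aj}|_\infty\leq1/m\qquad\text{and}\qquad\|u^\pm_{aj}\|^2\leq2/m.
\end{equation}
We then define
\[
h^\pm_{aj}=\mu_j-\mu_{k(a)}+2E^Tu^\pm_{aj},\qquad g^\pm_{aj}=\langle E_a,h^\pm_{aj}\rangle-\frac18\Delta^2_{j\,k(a)},\qquad Z^\pm=\sum_{a=1}^n\max_{j\in[K]}g^\pm_{aj}.
\]
The vector $h^-_{aj}$ only involves the rows $E_b$ with $b<a$, and $h^+_{aj}$ only those with $b>a$. For $j=k(a)$, both $h^\pm_{aj}$ and $g^\pm_{aj}$ vanish, so $Z^\pm\geq0$.

The next three lemmas are proved at the end of this subsection. The first one is deterministic.

\begin{lem}\label{lem:basic}
Let $\Lambda$ be a diagonal matrix such that $V=EE^T+\Lambda\succeq0$. For any $B\in\cC$,
\[
\big\langle(M+E)(M+E)^T+\Lambda,\,D\big\rangle\leq-\frac{\Delta^2}4\,\delta+\langle V,N\rangle+Z^-+Z^+.
\]
\end{lem}

The second one produces the exponential rate.

\begin{lem}\label{lem:Z}
Consider a number $\lambda\geq48/\Delta^2$, continuous functions $\psi_1,\ldots,\psi_n:\R^p\to\R$ and an event $\Omega$. Suppose that, for each of the two signs,
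\begin{itemize}
\item[\rm(H1)] for every labeling $\ell:[n]\to[K]$, the vectors $w_a=\lambda h^\pm_{a\,\ell(a)}$ fulfill
\[
\E\exp\Big(\sum_a\big[\langle E_a,w_a\rangle-\psi_a(w_a)\big]\Big)\leq1;
\]
\item[\rm(H2)] on $\Omega$, we have $\psi_a(\lambda h^\pm_{aj})\leq\lambda\Delta^2_{j\,k(a)}/16$ for all $a$ and $j$.
\end{itemize}
Then
\[
\P\Big[\Omega\cap\big\{Z^-+Z^+>\Delta^2\,nKe^{-\lambda\Delta^2/48}\big\}\Big]\leq\frac{18}{n^2}.
\]
\end{lem}

The third one is a standard operator norm bound.

\begin{lem}\label{lem:gram}
Under A1, for any deterministic $p\times p$ matrix $S\succeq0$, with probability at least $1-2e^{-n}$,
\[
\big|ESE^T-\E[ESE^T]\big|_{op}\leq C\,|S|_{op}\,(\nu^2\sqrt n+\sigma^2n).
\]
\end{lem}

\noindent{\bf Conclusion.} By \eqref{eq:snr}, we have $\sigma^2\leq\Delta^2/s^2$ and $\nu^4\leq m\Delta^4/s^2$. So, for $c''$ large enough,
\[
C(\nu^2\sqrt n+\sigma^2n)\leq Cm\Delta^2\Big(\frac1{\sqrt{c''}}+\frac1{c''}\Big)\leq\frac{m\Delta^2}{64}.
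\]
We apply Lemma~\ref{lem:gram} to $S=I$ and to $S_k=L^2\Sigma_k$ for $k\in[K]$. We have $\E[EE^T]=\Gamma$ and $|S_k|_{op}\leq\sigma^2$, while $\E[ES_kE^T]$ is diagonal with entries $L^2\tr(\Sigma_k\Sigma_{k(a)})\in[0,\nu^4]$. Hence, on an event $\Omega$ of probability at least $1-2(K+1)e^{-n}\geq1-C/n^2$,
\begin{equation}\label{eq:Omega}
|EE^T-\Gamma|_{op}\leq\frac{m\Delta^2}{64}\qquad\text{and}\qquad\max_k|ES_kE^T|_{op}\leq\nu^4+\frac{\sigma^2m\Delta^2}{64}\leq\frac{65}{64}\,\frac{m\Delta^4}{s^2}.
\end{equation}

Let us check the hypotheses of Lemma~\ref{lem:Z} with $\psi_a(w)=w^TS_{k(a)}w/2$ and $\lambda=s^2/(160\Delta^2)$, which exceeds $48/\Delta^2$ for $c''$ large. By A1, $\E\exp\langle E_a,w\rangle\leq\exp\psi_a(w)$ for any fixed $w$. Integrating successively over $E_n,\ldots,E_1$ gives (H1) for the sign $-$, and the reverse order gives it for the sign $+$. Condition (H2) is trivial for $j=k(a)$. For $j\neq k=k(a)$, the bounds \eqref{eq:u} and \eqref{eq:Omega} give
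\[
\psi_a(\lambda h^\pm_{aj})\leq\lambda^2\Big(\sigma^2\Delta_{jk}^2+4\|u^\pm_{aj}\|^2\,|ES_kE^T|_{op}\Big)\leq10\lambda^2\,\frac{\Delta^2\Delta_{jk}^2}{s^2}=\frac{\lambda\Delta^2_{jk}}{16}.
\]

We now use Lemma~\ref{lem:basic} with $B=\widehat B$ and $\Lambda=\kappa I-\widehat\Gamma$, where $\kappa\in\R$ is chosen so that the smallest eigenvalue of $V$ is zero. Its left-hand side is nonnegative, since $\widehat B$ is optimal and $\tr(D)=0$. The norm $|V|_{op}$ is the gap between the extreme eigenvalues of $(EE^T-\Gamma)+(\Gamma-\widehat\Gamma)$. By \eqref{eq:Gamma} and \eqref{eq:Omega}, it is at most $3m\Delta^2/64$, so that $\langle V,N\rangle\leq|V|_{op}\tr(N)\leq\Delta^2\delta/8$. We obtain $\Delta^2\delta/8\leq Z^-+Z^+$ on $\Omega$. By Lemma~\ref{lem:Z},
\begin{equation}\label{eq:delta1}
\delta\leq8nKe^{-s^2/7680}
\end{equation}
on an event of probability at least $1-C/n^2$, which depends neither on $\widehat\Gamma$ nor on $\widehat B$.

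\subsubsection{Proof of Lemma~\ref{lem:basic}}

The left-hand side equals $\langle MM^T+2EM^T+V,D\rangle$. The rows and columns of $D$ sum to zero, so the entry $(MM^T)_{ab}$ can be replaced by $-\Delta^2_{k(a)k(b)}/2$. By Lemma~\ref{lem:formulas}, $\langle V,D\rangle=\langle V,N\rangle+2\langle VB^*,D\rangle$, and the $b$-th column of $B^*$ is $v_{k(b)}$. Setting
\[
f(a,j)=-\frac12\Delta^2_{j\,k(a)}+2\langle E_a,\mu_j\rangle+2(Vv_j)_a,
\]
the left-hand side is therefore
\[
\langle V,N\rangle+\sum_{a,b}D_{ab}\,f(a,k(b))=\langle V,N\rangle+\sum_{a,j}\beta_{aj}\big[f(a,j)-f(a,k(a))\big].
\]
We have $V_{ab}=\langle E_a,E_b\rangle$ for $b\neq a$, and $V_{aa}\geq0$. Hence, for $j\neq k=k(a)$,
\[
f(a,j)-f(a,k)=-\frac12\Delta_{jk}^2+\langle E_a,h^-_{aj}+h^+_{aj}\rangle-\frac{2V_{aa}}{m_k}\leq-\frac{\Delta^2}4+g^-_{aj}+g^+_{aj}.
\]
We multiply by $\beta_{aj}$ and sum, using $\sum_{j\neq k(a)}\beta_{aj}g^\pm_{aj}=\sum_j\beta_{aj}g^\pm_{aj}\leq\max_jg^\pm_{aj}$.\done

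\subsubsection{Proof of Lemma~\ref{lem:Z}}

We fix a sign, drop it from the notation, and set $t=\lambda\Delta^2/16\geq3$. By (H2), we have on $\Omega$
\[
\lambda g_{aj}\leq\langle E_a,\lambda h_{aj}\rangle-\psi_a(\lambda h_{aj})-t\,\1_{j\neq k(a)}.
\]
So (H1) gives, for every labeling $\ell$,
\[
\E\Big[\1_\Omega\exp\Big(\lambda\sum_ag_{a\,\ell(a)}\Big)\Big]\leq e^{-t\,|\{a:\ \ell(a)\neq k(a)\}|}.
\]
Now $Z=\max_\ell\sum_ag_{a\,\ell(a)}$, and the sum is zero for the true labeling. Summing over the other labelings,
\[
\E\big[\1_\Omega\,(e^{\lambda Z}-1)\big]\leq\big(1+(K-1)e^{-t}\big)^n-1\leq\exp(nKe^{-t})-1.
\]
Write $nKe^{-t}=\theta z$, with $z=nKe^{-t/3}$ and $\theta=e^{-2t/3}$. Note that $\theta\leq1/4$ and $\theta\leq z^2/n^2$. Since $Z\geq0$, and $xe^{x/2}\leq e^x-1\leq xe^x$ for $x\geq0$, Markov's inequality gives
\[
\P\big[\Omega\cap\{\lambda Z>z\}\big]\leq\frac{e^{\theta z}-1}{e^z-1}\leq\theta e^{-z/4}\leq\frac{z^2e^{-z/4}}{n^2}\leq\frac9{n^2}.
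\]
We conclude with a union bound over the two signs and $2/\lambda\leq\Delta^2$.\done

\subsubsection{Proof of Lemma~\ref{lem:gram}}

Let $\eps\in\R^{np}$ be the concatenation of $\eps_1,\ldots,\eps_n$. Under A1, the Hanson--Wright inequality \cite[Theorem 1.1]{RV13} states that, for any matrix $Q$ and any $t>0$,
\[
\P\Big[\big|\eps^TQ\eps-\E[\eps^TQ\eps]\big|>CL^2\big(|Q|_F\sqrt t+|Q|_{op}\,t\big)\Big]\leq2e^{-t}.
\]
For a unit vector $x\in\R^n$, we have $E^Tx=F\eps$ with $F=[x_1\Sigma_{k(1)}^{1/2},\ldots,x_n\Sigma_{k(n)}^{1/2}]$. So $x^TESE^Tx=\eps^TQ\eps$, where $Q=F^TSF$ fulfills $0\preceq Q\preceq|S|_{op}F^TF$. The matrix $FF^T=\sum_ax_a^2\Sigma_{k(a)}$ is a convex combination of the $\Sigma_k$, hence $L^2|Q|_F\leq|S|_{op}\nu^2$ and $L^2|Q|_{op}\leq|S|_{op}\sigma^2$.

There is a set of at most $9^n$ unit vectors on which $|W|_{op}\leq2\max_x|x^TWx|$ for every symmetric $W$ \cite[Lemmas 5.2 and 5.4]{Ver12}. We take $t=4n$ and a union bound over this set.\done

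\subsection{From $\delta$ to the misclassification error}\label{sec:round}

\begin{lem}\label{lem:round}
Any rounding $\widehat G$ of a matrix $B\in\cC$ fulfills $err(\widehat G,G)\leq60\,n\delta/m^2$.
\end{lem}

Suppose that $\delta\leq CnK^3e^{-c_0s^2}$ for a numerical constant $c_0>0$. Since $K\leq n/m\leq s^2$ and $s^2\geq c''$, the lemma gives, for $c''$ large enough,
\begin{equation}\label{eq:final}
err(\widehat G,G)\leq60C\,(n/m)^5e^{-c_0s^2}\leq60C\,s^{10}e^{-c_0s^2}\leq e^{-c_0s^2/2}.
\end{equation}
Together with \eqref{eq:delta1}, this proves Theorem~\ref{thm1}.
\medskip

\noindent{\bf Proof of Lemma~\ref{lem:round}.} Take the true partition and, in each group, the row $B_{a:}$ for which $|D_{a:}|_1$ is smallest. As the rows of $B^*$ coincide within a group, the cost \eqref{eq:medoid} of this choice is at most $2|D|_1$. Writing $\widehat k(a)$ for the label of $a$ in $\widehat G$, we deduce that
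\[
\sum_a|r_{\widehat k(a)}-B^*_{a:}|_1\leq14|D|_1+|D|_1.
\]
Call $a$ good if its term in this sum is smaller than $1$. The number $q$ of the other points is at most $15|D|_1$. Rows of $B^*$ from different groups are at $\ell^1$ distance $2$, so good points from different groups have different labels in $\widehat G$.

If $q<m$, each of the $K$ groups contains a good point. There are only $K$ labels, so $\widehat k$ agrees with $k$ on the good points up to a permutation, and $err(\widehat G,G)\leq q/n$. If $q\geq m$, then $err(\widehat G,G)\leq1\leq q/m$. In both cases the error is at most $15|D|_1/m$, and Lemma~\ref{lem:formulas} concludes.\done

\section{Proof of Theorem~\ref{thm2}}\label{sec:proof2}

We keep the notation of Section~\ref{sec:proof1}, with $M_{ab}=P_{k(a)k(b)}$ and $E=\X-\E[\X]$. The matrix $E$ is symmetric with zero diagonal. Throughout this section, A1' holds and $s^2\geq c''n/m$ with $c''\geq1$. From $\Delta^2\leq n|P|_\infty^2$, we get
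\begin{equation}\label{eq:range}
n/m\leq s^2\leq n|P|_\infty\leq nL,\qquad\text{so that}\qquad mL\geq1\quad\text{and}\quad n\Delta^2=s^2\,nL\geq1.
\end{equation}
We set $\phi(x)=e^x-1-x$, and we take in Lemma~\ref{lem:Z}
\[
\psi_a(w)=\psi(w)=\frac L2\sum_{i=1}^n\phi(2|w_i|).
\]
The first two lemmas below check its hypotheses, and the third one handles the spectral term.

\begin{lem}\label{lem:edges}
Condition {\rm(H1)} holds for every $\lambda>0$.
\end{lem}

\begin{lem}\label{lem:H2}
There is a numerical constant $\eta\in(0,1)$ such that {\rm(H2)} holds for $\lambda=\eta/L$, on an event $\Omega$ of probability at least $1-C/n^2$.
\end{lem}

\begin{lem}\label{lem:trim}
With probability at least $1-C/n^2$, every matrix $N\succeq0$ fulfills
\[
\langle E^2,N\rangle\leq CnL\,\tr(N)+4ne^{-6nL}|N|_\infty.
\]
\end{lem}

\noindent{\bf Conclusion.} We take $B=\widehat B$. We have $M+E=\X+J$, where $J$ is the diagonal part of $M$, and the entries of $(\X+J)^2-\X^2$ lie in $[0,2L]$. Since $\alpha\geq1/m$, the matrix $B^*$ is feasible in \eqref{eq:sdp2}, so $\langle\X^2,D\rangle\geq0$. By Lemma~\ref{lem:formulas},
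\[
\langle(M+E)^2,D\rangle\geq-2L|D|_1\geq-8L\frac nm\,\delta.
\]
The entries of $B$, $B^*$, $BB^*$ and $B^*B$ lie in $[0,\alpha]$, so $|N|_\infty\leq2\alpha$. By \eqref{eq:alpha} and \eqref{eq:range},
\[
4ne^{-6nL}|N|_\infty\leq8K^3e^{-2nL}\leq8\Delta^2\,nK^3e^{-2s^2}.
\]
For $c''$ large, we have $\lambda\Delta^2=\eta s^2\geq48$, so Lemma~\ref{lem:Z} applies. Lemma~\ref{lem:basic} with $\Lambda=0$ then gives
\[
\frac{\Delta^2}4\,\delta\leq CL\frac nm\,\delta+8\Delta^2\,nK^3e^{-2s^2}+\Delta^2\,nKe^{-\eta s^2/48},
\]
on an event of probability at least $1-C/n^2$, which depends neither on $\alpha$ nor on $\widehat B$. Since $Ln/m\leq\Delta^2/c''$, the first term on the right is at most $\Delta^2\delta/8$ for $c''$ large. Hence $\delta\leq72\,nK^3e^{-\eta s^2/48}$, and \eqref{eq:final} proves Theorem~\ref{thm2}.

\subsection{Proof of Lemma~\ref{lem:edges}}

By convexity and by the power series of $\phi$, we have for all $x,y\in\R$ and $\theta\in[0,1]$
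\begin{equation}\label{eq:phi}
\phi(|x+y|)\leq\tfrac12\phi(2|x|)+\tfrac12\phi(2|y|)\qquad\text{and}\qquad\phi(\theta|x|)\leq\theta^2\phi(|x|).
\end{equation}
Moreover, writing $q=\E[\X_{ai}]\leq L$,
\begin{equation}\label{eq:bernoulli}
\E[e^{xE_{ai}}]=e^{-qx}\big(1+q(e^x-1)\big)\leq e^{q\phi(x)}\leq e^{L\phi(|x|)}.
\end{equation}
Fix a labeling $\ell$ and let $w_a=\lambda h^-_{a\,\ell(a)}$, with coordinates $w_{ai}$. By the symmetry of $E$ and \eqref{eq:phi},
\[
\sum_a\big[\langle E_a,w_a\rangle-\psi(w_a)\big]\leq\sum_{a<i}\Big[E_{ai}(w_{ai}+w_{ia})-L\phi(|w_{ai}+w_{ia}|)\Big].
\]
Reveal the independent variables $(E_{ai})_{a<i}$ by increasing value of $a+i$, breaking ties in any fixed way. The coefficient $w_{ai}$ depends only on the $E_{bi}$ with $b<a$, and $w_{ia}$ only on the $E_{ba}$ with $b<i$. For all these entries, the sum of the two indices is smaller than $a+i$. So $w_{ai}+w_{ia}$ is known before $E_{ai}$ is revealed.

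By \eqref{eq:bernoulli}, the exponential of each bracket on the right has conditional expectation at most $1$ given the past, and (H1) follows. For the sign $+$, reveal the variables by decreasing value of $a+i$.\done

\subsection{Proof of Lemma~\ref{lem:H2}}

Both Lemma~\ref{lem:H2} and Lemma~\ref{lem:trim} rest on the next estimate.

\begin{lem}\label{lem:sums}
Set $C_0=\phi(16)/8$. For any deterministic $u\in[-1,1]^n$, with probability at least $1-C/n^4$,
\[
\sum_{i=1}^ne^{|(Eu)_i|}\leq4n\,e^{C_0L\|u\|^2}.
\]
\end{lem}

\noindent{\bf Proof of Lemma~\ref{lem:sums}.} Write $E=U+U^T$ with $U$ upper triangular. Then $e^{|(Eu)_i|}\leq(Y_i+Y_i')/2$, where $Y_i=e^{2|(Uu)_i|}$ and $Y'_i=e^{2|(U^Tu)_i|}$. Set $\rho=2e^{C_0L\|u\|^2}$. The $Y_i$ are independent and, by \eqref{eq:bernoulli} and \eqref{eq:phi},
\[
\E[Y_i^8]\leq2\exp\Big(L\sum_b\phi(16|u_b|)\Big)\leq2e^{\phi(16)L\|u\|^2}\leq\rho^8.
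\]
In the expansion of $\E\big[(\sum_i(Y_i-\E Y_i))^8\big]$, a term vanishes as soon as some index appears exactly once. At most $Cn^4$ terms remain, each bounded by $(2\rho)^8$ by H\"older's inequality. As $\E Y_i\leq\rho$, Markov's inequality gives $\P[\sum_iY_i>2n\rho]\leq C/n^4$. The same holds for the $Y'_i$.\done

We apply Lemma~\ref{lem:sums} to the vectors $u=\sqrt{m/L}\,u^\pm_{aj}$, of which there are at most $2n^2$. By \eqref{eq:u} and \eqref{eq:range}, they fulfill $|u|_\infty\leq1$ and $L\|u\|^2\leq2$. Hence, on an event $\Omega$ of probability at least $1-C/n^2$, each vector $y=\sqrt{m/L}\,Eu^\pm_{aj}$ satisfies $\sum_i\phi(|y_i|)\leq C_1n$, with $C_1=4e^{2C_0}$.

Condition (H2) is trivial for $j=k(a)$. For $j\neq k=k(a)$, set $x=(\mu_j-\mu_k)/L\in[-1,1]^n$, so that
\[
2\lambda h^\pm_{aj}=2\eta\,x+\frac{4\eta}{\sqrt{mL}}\,y.
\]
For $\eta\leq1/8$, the inequalities \eqref{eq:phi} and $\phi(1)\leq1$ give on $\Omega$
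\[
\psi(\lambda h^\pm_{aj})\leq\frac L4\sum_i\Big(16\eta^2x_i^2+\frac{64\eta^2}{mL}\phi(|y_i|)\Big)\leq\eta^2\Big(\frac{4\Delta_{jk}^2}L+16C_1\frac nm\Big)\leq\eta\,(4+16C_1)\,\lambda\Delta_{jk}^2,
\]
where the last step uses $n/m\leq s^2\leq\Delta_{jk}^2/L$. We take $\eta=1/(64+256C_1)$.\done

\subsection{Proof of Lemma~\ref{lem:trim}}

We use Theorem 2.1 of Le, Levina and Vershynin \cite{LLV17}, in the following form. \emph{Let $\X$ be the adjacency matrix of a graph on $n$ nodes with independent edges, and let $d=n\max_{a,b}\E[\X_{ab}]$. With probability at least $1-n^{-2}$, the following holds for every set of at most $10n/d$ nodes. If $\X'$ is obtained by deleting the edges incident to this set, and has maximal degree $d'$, then $|\X'-\E[\X]|_{op}\leq C(\sqrt d+\sqrt{d'})$.}

The degree $d_i$ of node $i$ is at most $nL+(E\1)_i$. By Lemma~\ref{lem:sums} with $u=\1$, we have $\sum_ie^{d_i}\leq4ne^{(C_0+1)nL}$ with probability at least $1-C/n^4$. Let $T=\{i:\ d_i>(2C_0+20)nL\}$. Since $x^2\leq3e^{x/2}$ for $x\geq0$, and $nL\geq1$, we get
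\begin{equation}\label{eq:degrees}
|T|\leq\sum_{i\in T}d_i^2\leq3e^{-(C_0+10)nL}\sum_ie^{d_i}\leq12ne^{-9nL}\leq ne^{-6nL}.
\end{equation}
As $d\leq nL$, this implies $|T|\leq n/d$. Let $R$ be the adjacency matrix of the edges incident to $T$. The quoted theorem, applied to $\X'=\X-R$, gives $|E-R|_{op}^2\leq CnL$. From $2(E-R)^2+2R^2-E^2=(E-2R)^2\succeq0$, we deduce that, for any $N\succeq0$,
\[
\langle E^2,N\rangle\leq CnL\,\tr(N)+2|R^2|_1\,|N|_\infty.
\]
It remains to bound $|R^2|_1=\|R\1\|^2$, which is the sum of $(R\1)_a+(R\1)_b$ over the edges $\{a,b\}$ of $R$. Charge each of these edges to an endpoint $i$ with the larger degree $d_i$. This endpoint belongs to $T$, it receives at most $d_i$ edges, and each of them contributes at most $2d_i$. Hence $|R^2|_1\leq2\sum_{i\in T}d_i^2$, and \eqref{eq:degrees} concludes the proof.\done

\end{document}
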